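\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Haase--Nill theorem\\ on skeletons of reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haase and Nill showed that, in dimension at least three, the lattice points
in the codimension two faces of a reflexive polytope generate the same
lattice as all of its lattice points. We give a short proof directly from
the definitions, with no case analysis. It shows more: modulo the lattice
generated by the vertices, every lattice point of the polytope is congruent
to a single lattice point in a face of codimension two.
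\end{abstract}

\section{Introduction and main result}

Reflexive polytopes are the combinatorial data behind Batyrev's mirror
construction for Calabi--Yau hypersurfaces in toric varieties \cite{Bat94}.
Part of the topology of these hypersurfaces can be read off from the
sublattices that the faces of the polytope generate.

Let $M \cong \Z^n$ be a lattice with dual lattice $N$. An $n$-dimensional
polytope $P \subseteq M_\R = M \otimes_\Z \R$ with vertices in $M$ is
\emph{reflexive} if it can be written as
\[
P = \{ m \in M_\R \;:\; \pro{\eta_F}{m} \geq -1 \text{ for all facets } F \},
\]
where the inner normal $\eta_F$ lies in $N$ and takes the value $-1$ on $F$.
The \emph{$k$-skeleton} of $P$ consists of all points lying in a face of
dimension at most $k$. We write $\Lambda_k$ for the sublattice of $M$
generated by the lattice points of the $k$-skeleton. Thus $\Lambda_0$ is
generated by the vertices, and $\Lambda_n$ by $P \cap M$.

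For $n = 3,4$, Batyrev and Kreuzer \cite[Cor.~1.9]{BK06} identified
$M/\Lambda_{n-2}$ with the fundamental group of a crepant resolution of the
associated Calabi--Yau hypersurface. The equality
$\Lambda_{n-2} = \Lambda_{n-1}$ follows for $n=3$ from the simple
connectivity of $K3$ surfaces, and for $n=4$ it was checked with the
classification of Kreuzer and Skarke \cite{KS00}. Morgan asked for a
combinatorial explanation, and Haase and Nill found one that covers every
$n \geq 3$.

\begin{theorem}[Haase and Nill \cite{HN08}] \label{thm:HN}
Every reflexive polytope of dimension $n \geq 3$ satisfies
$\Lambda_{n-2} = \Lambda_{n-1} = \Lambda_n$.
\end{theorem}

The bound on $n$ is needed, as the square $[-1,1]^2$ shows.

The argument in \cite{HN08} is the only earlier proof for all $n \geq 3$
that we know. It starts from a structure result of Nill on pairs of boundary
lattice points \cite[Prop.~4.1]{Nil05} and uses it to produce two
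``orthogonal'' Demazure roots outside $\Lambda_{n-2}$. It then distinguishes
three cases, according to how the vertices of $P$ lie relative to the two
facets containing these roots and the plane they span. The cases are settled
by a reflexive planar section, by an alternating (``ping-pong'') construction
of roots, and by the construction of a third root.

The purpose of this note is to replace all of this by one count of facets.
We obtain the following sharper statement, which we have not found in the
literature.

\begin{theorem} \label{thm:main}
Let $P$ be a reflexive polytope of dimension $n \geq 3$. Then every coset of
$\Lambda_0$ in $M$ that meets $P$ also meets the $(n-2)$-skeleton of $P$.
\end{theorem}

Since $\Lambda_0 \subseteq \Lambda_{n-2}$, Theorem~\ref{thm:main} gives
$P \cap M \subseteq \Lambda_{n-2}$, which is Theorem~\ref{thm:HN}.

The idea is that a coset avoiding the skeleton would contain a root in
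\emph{every} facet, because adding vertices moves its points towards any
facet we like. For a suitable facet, the sum of all facet normals is then
both at most $0$ and at least $n-2$ on that root.

Some ingredients have earlier sources. Arguing with roots that lie outside a
sublattice, and choosing such a root extremally, both come from \cite{HN08}.
Lemma~\ref{lem:add}, whose one-line proof is included, is the easy part of
Nill's partial addition \cite{Nil05}; it says that roots are column vectors
in the sense of Bruns and Gubeladze \cite{BG99}. The sum of the facet normals
appears in Nill's criteria for a toric variety to have reductive automorphism
group \cite{Nil06}. The vertex we select with it is dual, up to a sign, to a
special facet in the sense of {\O}bro \cite{Obr07}. No result of these papers
is assumed below.

\section{Proof of theorem}

Fix a reflexive polytope $P \subseteq M_\R$ of dimension $n \geq 3$. As the
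normals are integral, every $m \in P \cap M$ and every facet $F$ satisfy
\begin{equation} \label{eq:gap}
\pro{\eta_F}{m} = -1 \ \text{ if } m \in F,
\qquad
\pro{\eta_F}{m} \geq 0 \ \text{ if } m \notin F.
\end{equation}
In particular, if $m$ lies on no facet, then the ray $\R_{\geq 0}\, m$ stays
in $P$, which forces $m = 0$.

\begin{definition}
A \emph{(Demazure) root} is a lattice point $x \in P$ that lies on exactly
one facet. This facet is denoted by $F_x$.
\end{definition}

A point on two facets belongs to the $(n-2)$-skeleton. So every nonzero
lattice point of $P$ outside that skeleton is a root.

\begin{lemma} \label{lem:add}
If $x$ is a root and $y$ is a vertex of $P$ not on $F_x$, then $x + y \in P$.
\end{lemma}

\begin{proof}
No facet $F$ contains both $x$ and $y$, so \eqref{eq:gap} gives
$\pro{\eta_F}{x+y} \geq -1$ for all $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
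Suppose that a coset of $\Lambda_0$ in $M$ meets $P$ in a nonempty set $B$
that avoids the $(n-2)$-skeleton. Then $0 \notin B$, since otherwise $B$
would contain the vertices. Hence $B$ is a finite set of roots, and by
Lemma~\ref{lem:add},
\begin{equation} \label{eq:move}
x + y \in B \quad \text{for every } x \in B
\text{ and every vertex } y \notin F_x .
\end{equation}
Let $\sigma := \sum_F \eta_F$ be the sum of all facet normals. Choose
\begin{itemize}
\item a vertex $v$ at which $\sigma$ attains its maximum on $P$,
\item a facet $H$ that does not contain $v$,
\item a point $x \in B$ at which $\eta_H$ attains its minimum on $B$.
\end{itemize}
Then $F_x = H$. Otherwise $H$ would have a vertex $y \notin F_x$, and
$x + y \in B$ would satisfy $\pro{\eta_H}{x+y} = \pro{\eta_H}{x} - 1$,
contrary to the choice of $x$. Thus $v \notin F_x$, and \eqref{eq:move} gives
$x + v \in B$. By the choice of $v$ we have
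$\pro{\sigma}{x+v} \leq \pro{\sigma}{v}$, that is,
\[
\pro{\sigma}{x} \leq 0 .
\]

On the other hand, the vertex $v$ lies on at least $n$ facets, while the root
$x+v$ lies on only one. So at least $n-1$ facets $F$ contain $v$ but not
$x+v$, and for each of them \eqref{eq:gap} gives
\[
\pro{\eta_F}{x} = \pro{\eta_F}{x+v} + 1 \geq 1 .
\]
Since $x$ is a root, the only negative term of
$\pro{\sigma}{x} = \sum_F \pro{\eta_F}{x}$ is $\pro{\eta_H}{x} = -1$.
Therefore
\[
\pro{\sigma}{x} \geq (n-1) - 1 > 0 ,
\]
a contradiction.
\end{proof}

\end{document}
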